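# One price per letter: a short proof of the Vora–Kulkarni theorem on information extraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vora and Kulkarni proved that the information extraction capacity of a strategic sender lies between a permutation bound and a Shannon capacity, and that the block versions of the permutation bound converge to it. We give a short proof from first principles. Each letter receives a price, and words of nearly equal total price form a truthful questionnaire. The proof needs no type classes, Birkhoff–von Neumann theorem or Stirling formula. It also produces larger questionnaires than the original construction.

## 1. The theorem

Let $X$ be an alphabet of $q\ge1$ letters, and let $u:X\times X\to\mathbb R$ satisfy $u(i,i)=0$. Here $u(i,j)$ is the sender's utility when the truth is $j$ and the receiver decodes $i$. For words $x,y\in X^n$ put

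$$u_n(y,x)=\sum_{k=1}^n u(y_k,x_k).$$

Vora and Kulkarni [1] divide this sum by $n$, which changes none of the following definitions.

- A set $S\subseteq X^n$ is **truthful** if $u_n(y,x)<0$ for all distinct $x,y\in S$. These are exactly the independent sets of the sender graph $G_{\mathsf s}^n$ of [1]. Let $\alpha_n$ be the largest size of a truthful set.
- A set $Y\subseteq X^n$ is **feasible** if $\sum_{x\in Y}u_n(\pi(x),x)<0$ for every permutation $\pi\neq\mathrm{id}$ of $Y$. Let $\Gamma_n$ be the largest size of a feasible set. This is $\Gamma(\mathscr U_n)$ in [1].
- Let $H$ be the graph on $X$ in which distinct $i,j$ are adjacent when $u(i,j)+u(j,i)\ge0$. This is $G_{\mathsf s}^{\mathsf{Sym}}$ in [1].

In the strong power $G^{\boxtimes n}$ of a graph $G$, two distinct words are adjacent if their letters are equal or adjacent in every coordinate. The Shannon capacity is $\Theta(G)=\lim_n\alpha(G^{\boxtimes n})^{1/n}$, where $\alpha(\cdot)$ is the independence number.

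**Theorem 1 (Vora–Kulkarni).** *The information extraction capacity $\Xi=\lim_n\alpha_n^{1/n}$ exists, and*

$$\Gamma_1\le\Xi\le\Theta(H).$$

*Moreover, $\Xi=\lim_n\Gamma_n^{1/n}=\sup_n\Gamma_n^{1/n}$.*

This is the main result of [1]. It combines Theorems 4.2, 4.7 and 4.9 with the existence theorem of Appendix A.3. All numbering and comparisons refer to the arXiv version.

Section 2 contains the whole proof. Section 3 compares it with earlier work and states what is new. Section 4 proves the equilibrium theorems of [1], with and without noise. Section 5 gives a sharper finite-length bound.

## 2. The proof

**Lemma 2.** *For every nonempty feasible $Y\subseteq X$ there is a constant $C$ such that, for every $n$, the set $Y^n$ is a union of at most $Cn+1$ truthful sets.*

*Proof.* Consider the complete directed graph on $Y$, without loops. Paths and cycles have no repeated vertices. Give the arc $j\to i$ the weight $u(i,j)+\varepsilon$. For $\varepsilon=0$ every cycle has negative weight, by feasibility applied to the permutation that rotates the cycle and fixes the other letters. There are finitely many cycles, so we can fix $\varepsilon>0$ for which this remains true.

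Let the *price* $p(i)$ be the largest weight of a path ending at $i$. The one-vertex path gives $p(i)\ge0$. Appending the arc $j\to i$ to a heaviest path ending at $j$ gives either a path ending at $i$, or such a path followed by one cycle. Cycles are negative, so in both cases

$$p(j)+u(i,j)+\varepsilon\le p(i)\qquad(i\ne j).\tag{1}$$

Put $P(x)=\sum_k p(x_k)$. For distinct $x,y\in Y^n$, sum (1) over the coordinates where they differ. There is at least one such coordinate, so

$$u_n(y,x)\le P(y)-P(x)-\varepsilon.\tag{2}$$

Hence the words with any given value of $\lfloor P(x)/\varepsilon\rfloor$ form a truthful set. There are at most $Cn+1$ such values, where $C=\max_i p(i)/\varepsilon$. ∎

*Proof of Theorem 1.* Let $L=\sup_m\Gamma_m^{1/m}\le q$. Truthful sets are feasible, so

$$\alpha_n^{1/n}\le\Gamma_n^{1/n}\le L.\tag{3}$$

Fix $m$, and apply Lemma 2 to a largest feasible set in the alphabet $X^m$ with utility $u_m$. For $n\ge m$ and $t=\lfloor n/m\rfloor$, this gives a truthful set of at least $\Gamma_m^t/(C_mt+1)$ words of length $mt$, where $C_m$ does not depend on $n$. Appending a common suffix keeps the set truthful, so

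$$\alpha_n\ge\frac{\Gamma_m^{\,t}}{C_mt+1}.$$

Thus $\liminf_n\alpha_n^{1/n}\ge\Gamma_m^{1/m}$ for every $m$, and both sequences in (3) converge to $L$. In particular, $\Xi=L\ge\Gamma_1$.

Finally, distinct words $x,y$ of a truthful set satisfy

$$\sum_k\bigl(u(x_k,y_k)+u(y_k,x_k)\bigr)<0.$$

Some term is negative, and in that coordinate the two letters are distinct and nonadjacent in $H$. So $\alpha_n\le\alpha(H^{\boxtimes n})$, and $\Xi\le\Theta(H)$. ∎

Even the existence of the limit $\Theta(G)$ need not be quoted. It is the existence of $\Xi$ for the utility that equals $0$ on equal or adjacent letters of $G$, and $-1$ otherwise.

## 3. Earlier work and what is new

**The previous proof.** The only earlier proof of Theorem 1 that I know is that of [1]. Its questionnaire consists of the words containing every letter of $Y$ equally often, as in the quota mechanisms of Jackson and Sonnenschein [2]. The two proofs compare as follows.

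| Step | In [1] | Here |
|---|---|---|
| The questionnaire is truthful | Form the joint type of two words and apply the Birkhoff–von Neumann theorem | Add up (1) |
| The questionnaire is large | Multinomial coefficients and Stirling's formula | Pigeonhole among $Cn+1$ classes |
| $\alpha_n^{1/n}$ converges | A product lemma for independent sets, and Fekete's lemma | The squeeze in (3) |
| $\Gamma_n^{1/n}$ converges to $\Xi$ | A cycle characterization of feasibility, a product lemma proved by repeated cycle removal, and the type argument again | The same squeeze |

One can make the old argument more elementary by replacing the Birkhoff–von Neumann theorem with the decomposition of a balanced multigraph into cycles. Ball, Jackson and Kattwinkel [3] analyse quotas in this way. That route still needs type classes and a decomposition of an $n$-edge multigraph for each pair of words.

The present proof removes that step. Its only graph argument takes place on the alphabet, before $n$ is chosen, and deletes at most one cycle. Passing from letters to words is then just addition.

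**Borrowed ideas.**

- Obtaining prices from heaviest paths is the classical construction of Rockafellar [4] and Rochet [5]. The case needed here is proved in full above.
- Replacing payments by a budget of artificial money is a familiar idea in mechanism design; see, for example, [6].
- Using a level set of a rank function goes back to Sperner [7]. When $u$ takes only the values $0$ and $-1$, the identity $\Xi=\lim_n\Gamma_n^{1/n}$ is the known description of Sperner capacity by acyclic induced subgraphs. Bunte, Lapidoth and Samorodnitsky [8, Theorem IV.1] prove it starting from a topological ordering. Our prices take the place of that ordering when gains and losses can offset one another.
- Padding by a suffix is the usual step in proofs of Fekete's lemma.
- The upper-bound argument is that of [1], with its two graph comparisons merged. The decoder in Section 4 is also theirs.

**What is new.** The contribution is the proof of Theorem 1, for arbitrary real utilities, through the partition in Lemma 2. To my knowledge, the resulting finite-length estimate in Proposition 4 is also new for this model.

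## 4. The game, with or without noise

For completeness, we prove that $\Xi$ has the operational meaning given to it in [1]. One argument covers Theorems 3.2, 5.1 and 5.2 there.

The players share a memoryless channel with input and output alphabet $X$. In its confusability graph $G_{\mathsf c}$, distinct letters are adjacent if they have a common possible output. Distinct input words therefore have a common possible output exactly when they are adjacent in $G_{\mathsf c}^{\boxtimes n}$.

The receiver announces a decoder $g:X^n\to X^n\cup\{\Delta\}$, where $u_n(\Delta,x)=-\infty$. A best response of the sender chooses, for each true word $x$, an input that maximizes the expectation of $u_n(g(Z),x)$, where $Z$ is the channel output. The word $x$ is *recovered* if $g(Z)=x$ with probability one. The Stackelberg value $V_n$ is the largest number of recovered words that a decoder can guarantee against all best responses.

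**Theorem 3 (Vora–Kulkarni).** *For every $n$,*

$$V_n=\min\{\alpha_n,\ \alpha(G_{\mathsf c}^{\boxtimes n})\}.$$

*Hence $V_n^{1/n}\to\min\{\Xi,\Theta(G_{\mathsf c})\}$. For a noiseless channel, $V_n=\alpha_n$.*

*Proof.* Given $g$, call $x$ *safe* if every optimal input for $x$ is decoded as $x$ with probability one. The sender chooses separately for each $x$, so the best response that is worst for the receiver recovers exactly the safe words.

Choose an optimal input $e(x)$ for each safe $x$, and let $x\ne y$ be safe. The inputs $e(x)$ and $e(y)$ have no common possible output, since they are decoded differently. Also, $e(y)$ is not optimal for $x$, so $u_n(y,x)<u_n(x,x)=0$. Thus the safe words form a truthful set, which $e$ maps injectively to an independent set of $G_{\mathsf c}^{\boxtimes n}$. This proves "$\le$".

Conversely, take a truthful set $S$ whose size is the stated minimum, and an injection $e$ from $S$ to an independent set of $G_{\mathsf c}^{\boxtimes n}$. Decode each possible output of $e(x)$ as $x$, and every other output as $\Delta$. A sender holding $x\in S$ obtains utility $0$ by sending $e(x)$, while every decoded value other than $x$ has negative utility. So every $x\in S$ is safe, which proves "$\ge$".

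Taking $n$-th roots gives the limit. For a noiseless channel, $\alpha(G_{\mathsf c}^{\boxtimes n})=q^n\ge\alpha_n$. ∎

## 5. A by-product: larger questionnaires

Nothing above depends on this section. The questionnaires used for the lower bound in [1] have size of order $|Y|^n/n^{(|Y|-1)/2}$. When $|Y|\ge3$, the largest price class exceeds this by an unbounded factor.

**Proposition 4.** *For every utility $u$ there is $c>0$ such that, for all $n\ge1$,*

$$\alpha_n\ge c\,\Gamma_1^{\,n}/\sqrt n.$$

*If $X$ is feasible but not truthful, then also $\alpha_n\le q^n\sqrt{q/(2n+2)}$. In that case $\alpha_n$ has exact order $q^n/\sqrt n$.*

*Proof.* Take a feasible $Y\subseteq X$ of size $\Gamma_1$, with $\varepsilon,p,P$ as in Lemma 2. Let $\sigma^2$ be the variance of the price of a uniformly random letter of $Y$. By Chebyshev's inequality, at least three quarters of the words in $Y^n$ have total price within $2\sigma\sqrt n$ of the mean. These words meet at most $4\sigma\sqrt n/\varepsilon+2$ of the truthful classes in Lemma 2. Therefore

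$$\alpha_n\ge\frac{3\,\Gamma_1^{\,n}}{16\sigma\sqrt n/\varepsilon+8}.$$

For the upper bound we use Sperner's theorem [7]: a family of subsets of an $r$-element set, none containing another, has at most $\binom r{\lfloor r/2\rfloor}$ members. We also use the standard estimate $\binom r{\lfloor r/2\rfloor}\le2^r/\sqrt{r+1}$.

Since $X$ is not truthful, there are letters $a\ne b$ with $u(b,a)\ge0$. Partition $X^n$ by fixing the positions and values of all letters outside $\{a,b\}$. Each part is a cube $\{a,b\}^r$. Changing some $a$'s into $b$'s has nonnegative utility, so a truthful set meets each cube in an antichain. It therefore occupies at most a fraction $(r+1)^{-1/2}$ of that cube.

The dimension $R$ of the cube containing a uniformly random word is binomial with parameters $n$ and $2/q$. By Cauchy–Schwarz,

$$\frac{\alpha_n}{q^n}\le\mathbb E\,\frac1{\sqrt{R+1}}\le\left(\mathbb E\,\frac1{R+1}\right)^{1/2}=\left(\frac{1-(1-2/q)^{n+1}}{(n+1)\,2/q}\right)^{1/2}\le\sqrt{\frac q{2n+2}}.$$

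Since $X$ is feasible, $\Gamma_1=q$, and the two bounds have the same order. ∎

**Example.** Example 4.1 of [1] has $X=\{0,1,2\}$, with $u(i,j)=1$ for $i<j$ and $u(i,j)=-4$ for $i>j$. Taking $\varepsilon=\tfrac12$ gives $p(0)=3$, $p(1)=\tfrac32$ and $p(2)=0$. So the words with any fixed digit sum form a truthful set. The largest such set has order $3^n/\sqrt n$, which is optimal up to a constant factor. The construction in [1] gives order $3^n/n$.
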